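\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}
\newcommand{\Dp}{\mathscr D_p}
\newcommand{\Da}{\mathscr D_p^{\mathrm{aff}}}
\newcommand{\BB}{\dot B^\alpha_{p,q}}
\newcommand{\bb}{\dot b^\alpha_{p,q}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\bf\Large Anisotropic Besov Spaces with Doubling Matrix Weights:
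Necessary and Sufficient Conditions for the $\varphi$-Transform
and for Almost Diagonal Operators
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 47A56, 42B25, 42B35.\endgraf
{\it Key words and phrases.} matrix weight, anisotropic Besov space,
affine doubling, $\varphi$-transform, sampling inequality,
almost diagonal operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha\in\R$, $0<p<\infty$, $0<q\le\infty$, and let $A$ be an
expansive matrix. We determine all matrix weights $W$ for which the
anisotropic Besov space $\BB(A,W)$ has the $\varphi$-transform
characterization. They are the weights whose doubling inequality remains
true when the constant test vector on its right-hand side is perturbed by an
arbitrary linear term. The same condition is necessary and sufficient for the
space to contain the test functions and to be independent of the
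Littlewood--Paley function. It is strictly weaker than the hypothesis
$W\in\mathcal A_{p,\infty}$ of Bu, Feng, Xue, Yang, and Yuan, even among
weights in $\bigcup_r\mathcal A_r$. For each doubling matrix weight we also
find the exact range of parameters, endpoints included, in which all almost
diagonal operators are bounded on $\bb(A,W)$. For $p>1$ this range can be
strictly larger than the known one, already for scalar $A_\infty$ weights.
\end{abstract}

\tableofcontents

\section{Introduction}

The $\varphi$-transform of Frazier and Jawerth \cite{FJ} turns questions on
Besov spaces into questions on sequence spaces, where many classical operators
become almost diagonal matrices. Bownik \cite{B05} carried this method over to
a general expansive dilation. In his scalar-valued theory the underlying
measure only has to be doubling.

Matrix weights behave differently. Roudenko \cite{R} proved the isotropic
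$\varphi$-transform characterization under any one of three hypotheses:
$W\in\mathcal A_p$; $W$ is doubling and $p$ exceeds its doubling exponent; or
$W$ is doubling and diagonal. Frazier and Roudenko \cite{FR} treated $p\le1$.
They also presented an example of Nazarov \cite[Theorem 7.1]{FR}, a doubling
matrix weight for which the characterization fails. Later work has mostly
assumed a Muckenhoupt condition. Bu, Hyt\"onen, Yang, and Yuan \cite{BHYY}
reached the class $\mathcal A_{p,\infty}$ of Nazarov and Treil \cite{NT} and
Volberg \cite{V}. Anisotropic, multi-parameter, and operator-valued theories
of Muckenhoupt type appear in \cite{BGX,N}, \cite{BCHYY}, and \cite{HLYY},
respectively.

The work closest to ours is that of Bu, Feng, Xue, Yang, and Yuan
\cite{BFXYY}. For an arbitrary expansive matrix, they obtained the
$\varphi$-transform characterization when $W\in\mathcal A_{p,\infty}$
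\cite[Theorem 2.9]{BFXYY}, and for every $r>p$ they found a weight in
$\mathcal A_{r,\infty}$ for which it fails
\cite[Theorems 2.10 and 2.12]{BFXYY}. They also improved the almost diagonal
theorems of \cite{B05,BHYY} for $\mathcal A_{p,\infty}$-weights. Their
condition \cite[Theorem 5.2]{BFXYY} contains the sharp $\mathcal A_p$ result
of \cite{BHYY2}, and they proved it necessary for power weights.

Two questions are left by these results. First, the counterexamples exclude
certain classes as hypotheses, but they do not decide whether a given weight
has the characterization. Which weights have it? Second, what is the exact
almost diagonal condition for a given weight that is not a power weight? We
answer both. The main contributions are the following.

\begin{itemize}
\item The $\varphi$-transform characterization holds if and only if
\begin{equation}\label{aff}
\int_{bB}\left|W^{\frac1p}(x)P(c_B)\right|^p\,dx
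\le C\int_B\left|W^{\frac1p}(x)P(x)\right|^p\,dx
\end{equation}
for all anisotropic balls $B$ and all \emph{affine} maps $P:\R^n\to\C^m$
(Theorem \ref{main}). Here $c_B$ is the center of $B$ and $bB$ is the next
larger concentric ball. Nothing is assumed about the matrix weight in advance.
The counterexamples in \cite{BFXYY}, which were inspired by Nazarov's, are
built on the affine map $t\mapsto(t,1)^T$, and this suggested \eqref{aff} to
us. The theorem says that there is no obstruction of higher order, whatever
$m$, $n$, and $A$ are.

\item Condition \eqref{aff} follows from $W\in\mathcal A_{p,\infty}$ and from
each of Roudenko's hypotheses. It allows us to replace her condition $p>\beta$
on the doubling exponent by $p>\beta-n$. It also holds for a weight in
$\mathcal A_{2p,\infty}\setminus\mathcal A_{p,\infty}$. See Propositions
\ref{suff} and \ref{shear}.

\item Under \eqref{aff} we have no control of $W^{-1}$, so the self-improving
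property used in \cite{BFXYY} is unavailable. We use compactness instead. The
key observation is that the entire functions annihilated by a weak limit of
rescaled weights form a space that is invariant under differentiation
(Lemma \ref{rigid}).

\item To every doubling matrix weight we attach an explicit index $J_p(W)$.
All $(D,E,F)$-almost diagonal operators are bounded if and only if $D>J_p(W)$,
$E>\frac12+\alpha$, and $F>J_p(W)-\frac12-\alpha$ (Theorem \ref{ad}). This
index never exceeds that of \cite{BFXYY}, and it can be smaller
(Proposition \ref{compare}).
\end{itemize}

Section \ref{s2} contains the definitions, the statement of Theorem
\ref{main}, and the examples. In Section \ref{s3} we derive from \eqref{aff} a
sampling inequality for band-limited functions. Theorem \ref{main} is proved in
Section \ref{s4}. Section \ref{s5} deals with almost diagonal operators.

We close with some notation. Let $\Z_+:=\N\cup\{0\}$. We write $s\wedge t$ and
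$s\vee t$ for the minimum and the maximum, and $t_+:=t\vee0$. Put
$p':=p/(p-1)$ for $p>1$ and $p':=\infty$ for $p\le1$. The constants implicit
in $\lesssim$ and $\sim$ may depend on the fixed data, such as $A$, $W$, $m$,
$p$, $q$, $\alpha$, $\varphi$, and $\psi$. The symbol $\fint$ denotes an
average, $\|\cdot\|$ the operator norm of a matrix, and $\partial_v$ the
derivative along $v\in\R^n$. Finally,
$\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}\,dx$, and $f^\vee$ is the inverse
Fourier transform.

\section{Besov Spaces and Affinely Doubling Weights}\label{s2}

This section introduces the spaces and the weight class, states the main
theorem, and compares the class with earlier ones. The setting is that of
\cite[Section 2]{BFXYY}.

Fix a real $n\times n$ matrix $A$ whose eigenvalues all have modulus greater
than $1$, and put $b:=|\det A|$. By \cite[Lemma 2.2]{B03}, there are an open
ellipsoid $\Delta$ of measure $1$ centered at the origin and a number $r_A>1$
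such that the sets $B_k:=A^k\Delta$ satisfy
\begin{equation}\label{nest}
r_A^iB_k\subset B_{k+i}\qquad(k\in\Z,\ i\in\Z_+).
\end{equation}
A \emph{ball} is a set $B=c_B+B_k$. We put $bB:=c_B+B_{k+1}$, so that
$\overline B\subset bB$. The step quasi-norm $\rho$ equals $b^k$ on
$B_{k+1}\setminus B_k$ and vanishes at the origin. Let
\[
Q_0:=[0,1)^n,\quad Q_{j,k}:=A^{-j}(k+Q_0),\quad
\cD_j:=\{Q_{j,k}:k\in\Z^n\},\quad\cD:=\bigcup_{j\in\Z}\cD_j.
\]
For $Q=Q_{j,k}$ and a function $\varphi$, put $x_Q:=A^{-j}k$,
$\varphi_j:=b^j\varphi(A^j\cdot)$, $\varphi_Q:=b^{j/2}\varphi(A^j\cdot-k)$,
and $\widetilde\varphi:=\overline{\varphi(-\cdot)}$.

Let $\cS_\infty$ consist of the Schwartz functions with all moments zero. We
call $\varphi\in\cS$ \emph{admissible} if
\[
\supp\widehat\varphi\subset[-\pi,\pi]^n\setminus\{0\}
\quad\text{and}\quad
\sup_{j\in\Z}\left|\widehat\varphi((A^*)^j\xi)\right|>0\quad(\xi\ne0).
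\]
An admissible $\psi$ is \emph{dual} to $\varphi$ if
$\sum_j\overline{\widehat\varphi((A^*)^j\xi)}\widehat\psi((A^*)^j\xi)=1$ for
$\xi\ne0$. One such function is given by
$\widehat\psi:=\widehat\varphi/\sum_j|\widehat\varphi((A^*)^j\cdot)|^2$. Set
$S_\varphi f:=\{\langle f,\varphi_Q\rangle\}_{Q\in\cD}$ and
$T_\psi s:=\sum_{Q\in\cD}s_Q\psi_Q$. If $\psi$ is dual to $\varphi$, then, by
\cite[Lemma 2.8]{BH},
\begin{equation}\label{repro}
f=T_\psi S_\varphi f\quad\text{in }(\cS_\infty')^m
\quad\text{for every }f\in(\cS_\infty')^m.
\end{equation}

A \emph{matrix weight} is a locally integrable function $W$ on $\R^n$ whose
values are, almost everywhere, positive definite complex $m\times m$ matrices.
Throughout, $p\in(0,\infty)$ is fixed, and we abbreviate
\[
V:=W^{\frac1p},\qquad\|f\|_W:=\big\|\,|Vf|\,\big\|_{L^p},\qquad
N_E(z):=\left[\int_E|V(x)z|^p\,dx\right]^{\frac1p}\quad(z\in\C^m).
\]
For a bounded set $E$ of positive measure there is a positive definite matrix
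$M_E$ such that $|M_Ez|\sim N_E(z)$, with constants depending only on $m$ and
$p$; see \cite[Proposition 1.2]{G} and \cite[p.\,1237]{FR}. The usual reducing
operator is $A_E:=|E|^{-1/p}M_E$. Summing over columns gives
$\int_E\|VM_E^{-1}\|^p\lesssim1$, and hence
\begin{equation}\label{easy}
\|\mathbf1_Ef\|_W\lesssim\sup_{y\in E}N_E(f(y)).
\end{equation}

\begin{definition}
Let $\alpha\in\R$, $q\in(0,\infty]$, and let $\varphi$ be admissible. The
spaces $\BB(W,\varphi)$ and $\bb(W)$ consist, respectively, of the
$f\in(\cS_\infty')^m$ and of the sequences $s=\{s_Q\}_{Q\in\cD}$ in $\C^m$ for
which the following quantities are finite:
\begin{align*}
\|f\|_{\BB(W,\varphi)}&:=\left\|\left\{b^{j\alpha}\|\varphi_j*f\|_W
\right\}_{j\in\Z}\right\|_{\ell^q},\\
\|s\|_{\bb(W)}&:=\bigg\|\bigg\{b^{j(\alpha+\frac12)}
\Big[\sum_{Q\in\cD_j}N_Q(s_Q)^p\Big]^{\frac1p}\bigg\}_{j\in\Z}\bigg\|_{\ell^q}.
\end{align*}
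\end{definition}

\begin{definition}
A matrix weight $W$ is \emph{affinely doubling of order $p$}, written
$W\in\Da$, if there is a constant $C$ such that \eqref{aff} holds for every
ball $B$ and every polynomial map $P:\R^n\to\C^m$ of degree at most one. It is
\emph{doubling of order $p$}, written $W\in\Dp$, if this holds for all
constant maps $P$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha\in\R$, $p\in(0,\infty)$, $q\in(0,\infty]$, and let $W$ be any
matrix weight. The following three assertions are equivalent.
\begin{enumerate}[\rm(i)]
\item $W\in\Da$.
\item For all admissible $\varphi$ and $\psi$, the operators
$S_\varphi:\BB(W,\widetilde\varphi)\to\bb(W)$ and
$T_\psi:\bb(W)\to\BB(W,\varphi)$ are well defined and bounded.
\item The spaces $\BB(W,\varphi)$, with $\varphi$ admissible, coincide, have
equivalent quasi-norms, and contain $(\cS_\infty)^m$.
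\end{enumerate}
\end{theorem}

By \eqref{repro}, the composition $T_\psi S_\varphi$ in (ii) is the identity
when $\psi$ is dual to $\varphi$. The theorem shows that the validity of (ii)
and (iii) does not depend on $\alpha$ or $q$. The last requirement in (iii)
excludes weights such as $e^{|x|^2}$, for which all the spaces are $\{0\}$.

The proof occupies Sections \ref{s3} and \ref{s4}. We first check that the
theorem contains the earlier sufficient conditions.

\begin{proposition}\label{suff}
Each of the following conditions implies $W\in\Da$.
\begin{enumerate}[\rm(i)]
\item $W\in\mathcal A_{p,\infty}$, that is,
$\sup_B\exp(\fint_B\log(\fint_B\|V(x)V^{-1}(y)\|^p\,dx)\,dy)<\infty$.
\item $W\in\Dp$ and $W$ is diagonal.
\item There is $d\ge0$ such that $b^{d/p}<|\lambda|$ for every eigenvalue
$\lambda$ of $A$ and, for all balls $B'\subset B$ and all $z\in\C^m$,
\begin{equation}\label{dim}
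\fint_B|Vz|^p\lesssim\left(\frac{|B|}{|B'|}\right)^d\fint_{B'}|Vz|^p.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a ball $B=c_B+B_k$ and an affine map $P$ with $z:=P(c_B)\ne0$.

Assume (i). By \cite[Lemma 3.14]{BFXYY}, the averages
$\fint_{B'}\log_+\|A_{B'}V^{-1}\|$ are bounded uniformly over all balls $B'$.
Take $B'=bB$. By Chebyshev's inequality, $\|A_{bB}V^{-1}\|\lesssim1$ on a
subset of $B$ of measure at least $\frac34|B|$. Since
$2z=P(c_B+h)+P(c_B-h)$ for all $h$, we have $|A_{bB}P|\ge|A_{bB}z|$ on at
least half of $B$. Thus $|VP|\gtrsim|A_{bB}z|$ on at least a quarter of $B$,
which gives \eqref{aff}.

Assume (ii). It suffices to treat $m=1$. Then $\operatorname{Re}(P/z)\ge1$ on
one side of a hyperplane through $c_B$. The corresponding half of $B$ contains
a translate of $\frac12B_k$, and hence, by \eqref{nest}, a ball $B'$ with
$|B'|\sim|B|$. A bounded number of applications of the doubling inequality
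gives $N_{bB}(z)\lesssim N_{B'}(z)\le\|\mathbf1_BP\|_W$.

Assume (iii), which implies $W\in\Dp$. Replace $V$ by
$|B|^{1/p}V(c_B+A^k\cdot)M_B^{-1}$ and transform $P$ accordingly. This
preserves \eqref{dim}, so we may suppose that $B=\Delta$, that
$N_\Delta\sim|\cdot|$, and that $\sup_\Delta|P|=1$. It is enough to show
$\int_\Delta|VP|^p\gtrsim1$. By the equivalence of norms on affine maps, $P$
has bounded Lipschitz constant, and $|P|\gtrsim1$ on a Euclidean ball of fixed
radius inside $\frac12\Delta$. For large $i$, a maximal packing provides
$\gtrsim b^i$ points $y$ of this Euclidean ball for which the sets
$y+B_{-i}\subset\Delta$ are disjoint. By \eqref{dim},
\[
b^{-id}\lesssim\sum_y\int_{y+B_{-i}}|V(x)P(y)|^p\,dx
\lesssim\int_\Delta|VP|^p+\|A^{-i}\|^p.
\]
Since $b^{id}\|A^{-i}\|^p\to0$, the last term is absorbed for a fixed large $i$.
\end{proof}

For $A=2I_n$, a doubling constant $2^\beta$ gives \eqref{dim} with
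$\beta=n(1+d)$, so (iii) applies when $p>\beta-n$. The passage to a small scale
in its proof is the idea behind the condition $p>\beta$ in \cite{R}. The next
proposition shows that the strict inequality in (iii) is needed, and that
$\mathcal A_{p,\infty}$ is not necessary even within
$\bigcup_r\mathcal A_{r,\infty}=\bigcup_r\mathcal A_r$.

\begin{proposition}\label{shear}
Let $n=1$, $m=2$, and $A=2$. For a continuous function $\theta:\R\to\R$, put
\[
G(t):=\begin{pmatrix}1&0\\-\theta(t)&1\end{pmatrix},\qquad
H:=G^*G,\qquad W:=H^{\frac p2}.
\]
\begin{enumerate}[\rm(i)]
\item If $\theta(t)=t$, then \eqref{dim} holds with $d=p$, but $W\notin\Da$.
\item If $0<s<1\wedge\frac1p$ and
$\theta(t)=\sum_{k\in\Z}2^{-ks}[1-\cos(2^kt)]$, then
$W\in(\Da\cap\mathcal A_{2p,\infty})\setminus\mathcal A_{p,\infty}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $s:=1$ in case (i). In both cases, for all $t,u\in\R$ and all intervals $I$,
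\begin{equation}\label{osc}
|\theta(t)-\theta(u)|\lesssim|t-u|^s\quad\text{and}\quad
\sup_I\theta-\inf_I\theta\gtrsim|I|^s.
\end{equation}
In case (ii) these are classical facts on Weierstrass functions, and we recall
the reasons. The first follows by summing $2^{-ks}(2\wedge2^k|t-u|)$. For the
second, take $\eta\in\cS$ with $\supp\widehat\eta\subset(\frac12,2)$ and
$\widehat\eta(1)=1$. Then
\[
\left|\int_\R[\theta(c+2^{-k}u)-\theta(c)]\eta(u)\,du\right|=2^{-ks-1}
\qquad(c\in\R,\ k\in\Z).
\]
By the first estimate, the region $|u|>R$ contributes at most $2^{-ks-2}$ for
a fixed large $R$. The second estimate follows.

For $a\in\C$, \eqref{osc} shows that
$\sup_I|\theta-a|\sim|I|^s+|\theta(c_I)-a|$, and that $|\theta-a|$ exceeds half
of this supremum on a subinterval of length $\sim|I|$. As $|Vz|=|Gz|$, we get
\begin{equation}\label{shearavg}
\left(\fint_I|Vz|^p\right)^{\frac1p}\sim(1+|I|^s)|z_1|+|z_2-\theta(c_I)z_1|.
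\end{equation}
Together with \eqref{osc}, this yields \eqref{dim} with $d=sp$.

In case (i), the map $P(t):=(1,t)^T$ satisfies $|V(t)P(t)|=1$ and
$|V(t)P(0)|\ge|t|$. So \eqref{aff} fails on long intervals centered at $0$.

In case (ii), Proposition \ref{suff}(iii) gives $W\in\Da$. The vector
$z:=(1,\theta(y))^T$ has $|V(y)z|=1$, so \eqref{shearavg} gives
$\fint_I\|V(x)V^{-1}(y)\|^p\,dx\gtrsim|I|^{sp}$ for every $y$. Hence
$W\notin\mathcal A_{p,\infty}$. Finally, $\det H=1$ and
$\operatorname{tr}H=2+\theta^2$, whence
$H^{\pm1/2}=(H^{\pm1}+I_2)/\sqrt{4+\theta^2}$. Therefore
\[
\left\|H^{\frac14}(x)H^{-\frac14}(y)\right\|^2
\le\operatorname{tr}\left[H^{\frac12}(x)H^{-\frac12}(y)\right]
=\frac{8+\theta(x)^2+\theta(y)^2+[\theta(x)-\theta(y)]^2}
{\sqrt{4+\theta(x)^2}\sqrt{4+\theta(y)^2}}.
\]
The term with $2^k|t|\in[1,2)$ and \eqref{osc} show that $\theta(t)\sim|t|^s$.
With $w(t):=(1+|t|)^{sp}$, we obtain
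\[
\left\|W^{\frac1{2p}}(x)W^{-\frac1{2p}}(y)\right\|^{2p}
\lesssim\frac{w(x)}{w(y)}+\frac{w(y)}{w(x)}.
\]
Since $sp<1$, we have $w\in A_2$, and the right-hand side has bounded averages
over the squares $I\times I$. Jensen's inequality gives
$W\in\mathcal A_{2p,\infty}$.
\end{proof}

\section{A Sampling Inequality}\label{s3}

Let $\mathcal E_j$ be the set of all $f\in(\cS')^m$ with
$\supp\widehat f\subset(A^*)^j[-\pi,\pi]^n$. Its elements are entire functions
of polynomial growth on $\R^n$. The goal of this section is the following
theorem. For inequalities of this type with scalar doubling weights, see
\cite{MT,B05}.

\begin{theorem}\label{sampling}
If $W\in\Da$, then, uniformly in $j\in\Z$ and $f\in\mathcal E_j$,
\[
\sum_{Q\in\cD_j}\sup_{y\in Q}N_Q(f(y))^p\sim\|f\|_W^p.
\]
\end{theorem}

Subsection \ref{s31} collects elementary estimates. Subsection \ref{s32}
contains the key lemma, and the theorem is deduced from it in Subsection
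\ref{s33}.

\subsection{Consequences of Doubling}\label{s31}

\begin{lemma}\label{doub}
Let $W\in\Dp$. The following estimates are uniform in $x\in\R^n$, $j\in\Z$,
$k,l\in\Z^n$, and $z\in\C^m$.
\begin{enumerate}[\rm(i)]
\item For fixed bounded measurable sets $E,F$ with nonempty interiors,
$N_{x+A^{-j}E}(z)\sim N_{x+A^{-j}F}(z)$.
\item There is $\beta>0$ such that
$N_{Q_{j,k}}(z)\lesssim(1+|k-l|)^\beta N_{Q_{j,l}}(z)$ and
\[
2^{-\beta|j|}(1+|k|)^{-\beta}|z|\lesssim N_{Q_{j,k}}(z)
\lesssim2^{\beta|j|}(1+|k|)^\beta|z|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y\in\R^n$ and $i\in\N$ with $y+B_{-i}\subset F$ and $E\subset y+B_i$.
Doubling $2i$ times around $x+A^{-j}y$ gives
$N_{x+A^{-j}E}(z)^p\le C^{2i}N_{x+A^{-j}F}(z)^p$, and (i) follows. By
\eqref{nest}, we may take $i\lesssim\log(2+|k-l|)$ when $E=k+Q_0$ and
$F=l+Q_0$. We may take $i\lesssim1+|h|$ when $\{E,F\}=\{Q_0,A^{-h}Q_0\}$ with
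$h\in\Z$. Since $N_{Q_0}(z)\sim|z|$, this gives (ii).
\end{proof}

\begin{lemma}\label{supform}
Let $W\in\Da$. There is a constant $C_1$ such that, for every ball $B$, every
$y\in B$, and every affine map $P$,
\[
\int_{bB}|V(x)P(y)|^p\,dx\le C_1\int_B|V(x)P(x)|^p\,dx.
\]
\end{lemma}

\begin{proof}
Write $B=c+B_k$ and fix $i$ with $r_A^i\ge2$. If $y\in c+\frac12B_k$, then
$y+B_{k-i}\subset B$ and $bB\subset y+B_{k+1+i}$. The estimate then follows
from doubling and from \eqref{aff} on $y+B_{k-i}$. For a general $y\in B$, use
$P(y)=2P(\frac{y+c}2)-P(c)$.
\end{proof}

\subsection{A Rigidity Lemma}\label{s32}

A limit of rescaled matrix weights need not be a function, and its values need
not be invertible. We therefore work with measures that record both a position
and a direction in the space of matrices. Let $\Omega:=(0,1)^n$, and let $\bS$
be the compact set of complex $m\times m$ matrices of norm one.

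\begin{lemma}\label{rigid}
Let $\mu$ be a finite Borel measure on $\overline\Omega\times\bS$ with the
following two properties.
\begin{enumerate}[\rm(a)]
\item For every ball $B$ with $\overline{bB}\subset\Omega$, every $y\in B$,
and every affine map $P$,
\[
\int_{\overline B\times\bS}|UP(y)|^p\,d\mu(x,U)
\le C_1\int_{\overline B\times\bS}|UP(x)|^p\,d\mu(x,U).
\]
\item $\int_{\Omega\times\bS}|Uz|^p\,d\mu(x,U)>0$ for every $z\ne0$.
\end{enumerate}
If $g:\C^n\to\C^m$ is entire and $Ug(x)=0$ for $\mu$-almost every
$(x,U)\in\Omega\times\bS$, then $g=0$.
\end{lemma}

\begin{proof}
Let $Z:=(\supp\mu)\cap(\Omega\times\bS)$, and let $\mathcal K$ be the vector
space of all entire $f:\C^n\to\C^m$ such that $Uf(x)=0$ for every $(x,U)\in Z$.
By continuity, it is equivalent to require this $\mu$-almost everywhere on
$\Omega\times\bS$. The set
\[
Y:=\{v\in\R^n:\ \partial_vf\in\mathcal K\text{ for all }f\in\mathcal K\}
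\]
is a linear subspace of $\R^n$. The expansion
$f(x+v)=\sum_{i\ge0}\partial_v^if(x)/i!$ shows that
\begin{equation}\label{slide}
Uf(x+v)=0\qquad(f\in\mathcal K,\ (x,U)\in Z,\ v\in Y).
\end{equation}
If $Y=\R^n$, then $Ug(y)=0$ for all $y\in\R^n$ and $(x,U)\in Z$, and (b) gives
$g=0$. So we assume $Y\ne\R^n$ and derive a contradiction.

Let $\Pi$ be the orthogonal projection onto $Y^\perp$, and put
$\delta_k:=\sup_{h\in B_{-k}}|\Pi h|$. These numbers are positive and tend to
$0$ as $k\to\infty$. Choose $h_k\in B_{-k}$ with $|\Pi h_k|=\delta_k/2$. Along
a subsequence, to which we restrict $k$, the vectors $v_k:=\Pi h_k/|\Pi h_k|$
converge to a unit vector $v\in Y^\perp$. We shall prove that $v\in Y$.

Fix $f\in\mathcal K$ and a compact set $K\subset\Omega$. The constants below
may depend on $f$. For large $k$, every ball $B=c+B_{-k}$ with $c\in K$
satisfies $\overline{bB}\subset\Omega$. For such a ball, consider the affine map
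\[
P(x):=f(c)+\partial_{\Pi(x-c)}f(c).
\]
Let $(x,U)\in Z$ with $x\in\overline B$. Since $c+\Pi(x-c)\in x+Y$,
\eqref{slide} gives $Uf(c+\Pi(x-c))=0$. By Taylor's formula,
\[
|UP(x)|\le\left|P(x)-f(c+\Pi(x-c))\right|\lesssim\delta_k^2.
\]
Now apply (a) with $y=c$ and with $y=c+h_k$. As
$P(c+h_k)-P(c)=\frac12\delta_k\partial_{v_k}f(c)$, we obtain
\[
\int_{\overline B\times\bS}|U\partial_{v_k}f(c)|^p\,d\mu
\lesssim\delta_k^p\,\mu(\overline B\times\bS).
\]
Also $|\partial_vf(x)-\partial_{v_k}f(c)|\lesssim|v-v_k|+\|A^{-k}\|$ for
$x\in\overline B$. Hence there are numbers $\varepsilon_k\to0$, independent of
$c\in K$, such that
\begin{equation}\label{smallball}
\int_{\overline B\times\bS}|U\partial_vf(x)|^p\,d\mu
\le\varepsilon_k\,\mu(\overline B\times\bS).
\end{equation}
Take a maximal set of points $c\in K$ for which the sets $c+\frac12B_{-k}$ are
disjoint. The balls $c+B_{-k}$ cover $K$, and, by comparison of volumes, no
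point lies in more than $3^n$ of their closures. Summing \eqref{smallball} and
letting $k\to\infty$ gives $\int_{K\times\bS}|U\partial_vf(x)|^p\,d\mu=0$.

Since $K$ and $f$ were arbitrary, $v\in Y$. This is impossible for a unit
vector of $Y^\perp$.
\end{proof}

\subsection{Proof of the Sampling Inequality}\label{s33}

We turn Lemma \ref{rigid} into a local estimate. The strategy of deducing a
sampling inequality from a uniqueness property of weak limits goes back to
Beurling \cite{Beu}.

\begin{lemma}\label{local}
Let $W\in\Da$ and $L,\varepsilon\in(0,\infty)$. There is a constant $C$ such
that, for all $j\in\Z$, $Q\in\cD_j$, and $f\in\mathcal E_j$,
\begin{equation}\label{loc}
\sup_{y\in Q}N_Q(f(y))\le C\|\mathbf1_Qf\|_W
+\varepsilon\sup_{y\in\R^n}\frac{N_Q(f(x_Q+A^{-j}y))}{(1+|y|)^L}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that, for each $i\in\N$, \eqref{loc} fails with $C=i$ for some
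$Q_i\in\cD_{j_i}$ and $f_i\in\mathcal E_{j_i}$. The left-hand side of
\eqref{loc} is finite and is at most $(1+\sqrt n)^L$ times the last supremum.
So that supremum is finite and positive, and we normalize it to be $1$. Put
\[
V_i(y):=|Q_i|^{\frac1p}V(x_{Q_i}+A^{-j_i}y)M_{Q_i}^{-1},\qquad
g_i(y):=M_{Q_i}f_i(x_{Q_i}+A^{-j_i}y).
\]
Then $g_i\in\mathcal E_0$ and, with constants independent of $i$,
\begin{equation}\label{normal}
|g_i(y)|\lesssim(1+|y|)^L,\quad
\sup_{\overline\Omega}|g_i|\gtrsim\varepsilon,\quad
\int_\Omega|V_ig_i|^p\lesssim i^{-p},\quad
\int_\Omega|V_iz|^p\sim|z|^p.
\end{equation}

Choose $\gamma$ such that $\widehat\gamma\in C_{\rm c}^\infty$ equals $1$ near
$[-\pi,\pi]^n$. Then $g_i=g_i*\gamma$, and $\gamma$ is entire and rapidly
decreasing on each tube $\{|\operatorname{Im}\zeta|\le R\}$. So the $g_i$ are
locally uniformly bounded on $\C^n$. By Montel's theorem we may assume that
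they converge locally uniformly to an entire function $g$. By \eqref{normal},
$g\ne0$.

Let $\mu_i$ be the image of the measure $\mathbf1_\Omega\|V_i\|^p\,dx$ under
the map $x\mapsto(x,V_i(x)/\|V_i(x)\|)$. For every Borel set $E\subset\Omega$
and every continuous $h:\overline\Omega\to\C^m$,
\[
\int_{E\times\bS}|Uh(x)|^p\,d\mu_i(x,U)=\int_E|V_ih|^p.
\]
The total masses are bounded by \eqref{normal}, so we may assume that $\mu_i$
converges weakly to a measure $\mu$ on $\overline\Omega\times\bS$. Since
$|Ug_i(x)|^p\to|Ug(x)|^p$ uniformly on this space, \eqref{normal} gives
$\int|Ug(x)|^p\,d\mu=0$.

It remains to verify (a) and (b) of Lemma \ref{rigid}, which then contradicts
$g\ne0$. Our changes of variables preserve balls, the operation $B\mapsto bB$,
and affine maps. Hence each $V_i$ satisfies the inequality of Lemma
\ref{supform} with the same $C_1$. The mass of an open set is lower
semicontinuous under weak convergence, and that of a closed set is upper
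semicontinuous. Thus, for $B$, $y$, and $P$ as in (a),
\begin{align*}
\int_{bB\times\bS}|UP(y)|^p\,d\mu
&\le\liminf_{i\to\infty}\int_{bB}|V_i(x)P(y)|^p\,dx\\
&\le C_1\limsup_{i\to\infty}\int_B|V_iP|^p
\le C_1\int_{\overline B\times\bS}|UP(x)|^p\,d\mu.
\end{align*}
As $\overline B\subset bB$, this proves (a). For a fixed ball $B$ with
$\overline B\subset\Omega$, Lemma \ref{doub}(i) and \eqref{normal} give
\[
\int_{\overline B\times\bS}|Uz|^p\,d\mu
\ge\limsup_{i\to\infty}\int_B|V_iz|^p\gtrsim|z|^p,
\]
which proves (b).
\end{proof}

To absorb the last term of \eqref{loc} we need to know that it is finite. We
use a device of Str\"omberg and Torchinsky \cite{ST}, which is to argue first
with a constant that depends on the function.

\begin{proof}[Proof of Theorem \ref{sampling}]
The inequality $\gtrsim$ follows from \eqref{easy}. For the converse, assume
$\|f\|_W<\infty$ and, for $k\in\Z^n$, put
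\[
a_k:=\sup_{y\in Q_{j,k}}N_{Q_{j,k}}(f(y)),\qquad
c_k:=\|\mathbf1_{Q_{j,k}}f\|_W.
\]
Given $\lambda>0$, let $a_k^*:=\sup_l(1+|k-l|)^{-\lambda}a_l$, and define
$c_k^*$ in the same way. If $x:=A^{-j}(k+y)\in Q_{j,l}$, then
$1+|y|\sim1+|k-l|$, and Lemma \ref{doub}(ii) gives
$N_{Q_{j,k}}(f(x))\lesssim(1+|k-l|)^\beta a_l$. So Lemma \ref{local}, with
$L=\lambda+\beta$ and $\varepsilon$ small, yields
$a_k\le C_\lambda c_k+\frac12a_k^*$, where $C_\lambda$ is independent of $j$,
$k$, and $f$. Because $(1+|k-l|)^{-\lambda}a_l^*\le a_k^*$, it follows that
$a_k^*\le C_\lambda c_k^*+\frac12a_k^*$. Consequently,
\begin{equation}\label{absorb}
a_k\le2C_\lambda c_k^*\quad\text{whenever }a_k^*<\infty.
\end{equation}
By Lemma \ref{doub}(ii), $\{a_k\}$ has polynomial growth. Hence
\eqref{absorb} applies for some $\lambda$ depending on $f$. As
$c_k^*\le\|f\|_W$, the sequence $\{a_k\}$ is bounded. But then \eqref{absorb}
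applies for every $\lambda>0$. With $\lambda=(n+1)/p$ it gives
\[
\sum_ka_k^p\lesssim\sum_k\sum_l(1+|k-l|)^{-n-1}c_l^p\lesssim\|f\|_W^p.\qedhere
\]
\end{proof}

\begin{remark}
Since Lemma \ref{local} is proved by contradiction, we obtain no explicit bound
for the constants in Theorem \ref{sampling} in terms of the constant in
\eqref{aff}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{s4}

We show in Subsection \ref{s41} that (i) implies (ii) and (iii), and in
Subsection \ref{s42} that each of these implies (i). Both parts use the
following consequence of (ii). If $\varphi$ and $\phi$ are admissible and
$\psi$ is dual to $\widetilde\varphi$, then, by \eqref{repro},
\begin{equation}\label{indep}
\|f\|_{\BB(W,\phi)}=\|T_\psi S_{\widetilde\varphi}f\|_{\BB(W,\phi)}
\lesssim\|S_{\widetilde\varphi}f\|_{\bb(W)}\lesssim\|f\|_{\BB(W,\varphi)}.
\end{equation}

\subsection{Sufficiency of Affine Doubling}\label{s41}

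The operator $T_\psi$ requires only doubling. This is familiar from
\cite{R,FR}, and we include the argument for our setting.

\begin{lemma}\label{synth}
Let $W\in\Dp$, and let $\varphi$ and $\psi$ be admissible. Then
$T_\psi:\bb(W)\to\BB(W,\varphi)$ is well defined and bounded, and
$(\cS_\infty)^m\subset\BB(W,\varphi)$.
\end{lemma}

\begin{proof}
For $\phi\in\cS_\infty$ we have
\[
\langle\psi_{Q_{j,k}},\phi\rangle=(2\pi)^{-n}b^{\frac j2}
\int_{\R^n}e^{-ik\cdot\xi}\widehat\psi(\xi)
\overline{\widehat\phi((A^*)^j\xi)}\,d\xi.
\]
All derivatives of $\widehat\phi$ vanish to infinite order at $0$ and at
infinity. So integration by parts gives, for every $\nu\in\N$, a continuous
seminorm $\mathfrak q_\nu$ on $\cS_\infty$ such that
\begin{equation}\label{decay}
|\langle\psi_{Q_{j,k}},\phi\rangle|
\le\mathfrak q_\nu(\phi)\,2^{-\nu|j|}(1+|k|)^{-\nu}.
\end{equation}
By Lemma \ref{doub}(ii),
$|s_{Q_{j,k}}|\lesssim b^{-j(\alpha+\frac12)}2^{\beta|j|}(1+|k|)^\beta
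\|s\|_{\bb(W)}$. Hence $T_\psi s$ converges absolutely against each $\phi$ and
defines an element of $(\cS_\infty')^m$.

Let $h\in\cS$ and $z_l\in\C^m$ for $l\in\Z^n$. For $x\in Q_{i,k}$, H\"older's
inequality (if $p>1$) or the subadditivity of $t\mapsto t^p$ (if $p\le1$) gives
\[
\Big[\sum_l|h(A^ix-l)|\,|V(x)z_l|\Big]^p
\lesssim\sum_l(1+|k-l|)^{-\beta p-n-1}|V(x)z_l|^p.
\]
Integrate over $Q_{i,k}$, apply Lemma \ref{doub}(ii), and sum over $k$. The
result is
\begin{equation}\label{onelevel}
\Big\|\sum_lh(A^i\cdot-l)z_l\Big\|_W^p\lesssim\sum_lN_{Q_{i,l}}(z_l)^p.
\end{equation}
Now $\varphi_j*\psi_{Q_{i,l}}=b^{i/2}(\varphi_{j-i}*\psi)(A^i\cdot-l)$, and
there is $i_0$ such that $\varphi_{j-i}*\psi=0$ for $|j-i|>i_0$. By
\eqref{onelevel},
\[
\|\varphi_j*T_\psi s\|_W\lesssim\sum_{|i-j|\le i_0}b^{\frac i2}
\Big[\sum_{Q\in\cD_i}N_Q(s_Q)^p\Big]^{\frac1p},
\]
so $T_\psi$ is bounded. Finally, let $f\in(\cS_\infty)^m$. By \eqref{decay} for
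$\varphi$ and Lemma \ref{doub}(ii), $S_\varphi f\in\bb(W)$. Then
$f\in\BB(W,\varphi)$ by \eqref{repro}.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)} and {\rm(iii)}]
For $Q\in\cD_j$ we have $(S_\varphi f)_Q=b^{-j/2}(\widetilde\varphi_j*f)(x_Q)$,
and $\widetilde\varphi_j*f\in\mathcal E_j$. Theorem \ref{sampling} therefore
shows that $S_\varphi$ is bounded. With Lemma \ref{synth} this proves (ii).
Assertion (iii) follows from \eqref{indep} and Lemma \ref{synth}.
\end{proof}

\subsection{Necessity of Affine Doubling}\label{s42}

We use the following form of the uniform boundedness principle, here and again
in Section \ref{s5}.

\begin{lemma}\label{baire}
Let $X$ be a Fr\'echet space, and let $\Phi:X\to[0,\infty)$ be lower
semicontinuous and absolutely homogeneous, with
$\Phi(x+y)\lesssim\Phi(x)+\Phi(y)$. Then $\Phi$ is dominated by a continuous
seminorm.
\end{lemma}

\begin{proof}
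By Baire's theorem, one of the closed sets $\{\Phi\le i\}$ has an interior
point. Taking differences shows that $\Phi$ is bounded near $0$, and
homogeneity gives the claim.
\end{proof}

\begin{lemma}\label{flat}
There are an admissible $\varphi$ and a closed Euclidean ball
$K\subset(-\pi,\pi)^n\setminus\{0\}$ of positive radius such that
$\widehat\varphi=1$ on $K$ and $\widehat\varphi=0$ on $(A^*)^iK$ for all $i\ne0$.
\end{lemma}

\begin{proof}
Every nonzero orbit of $A^*$ meets the annulus $\{\|A\|^{-1}\le|\xi|\le1\}$.
Take $\eta\in C_{\rm c}^\infty((-\pi,\pi)^n\setminus\{0\})$ equal to $1$ on it.
Only finitely many dilates of the annulus meet the annulus, and $A^*$ has no
nonzero periodic point. So the annulus contains an open Euclidean ball $O$
whose dilates $(A^*)^iO$, $i\in\Z$, are pairwise disjoint. Choose a closed ball
$K\subset O$ and $\chi\in C_{\rm c}^\infty(O)$ with $\chi=1$ on $K$, and put
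\[
\widehat\varphi:=\eta\Big[1-\sum_{i\ne0}\chi((A^*)^i\cdot)\Big].
\]
This function equals $1$ on $O$, vanishes on $(A^*)^iK$ for $i\ne0$, and equals
$\eta$ on every orbit that misses $O$. In particular, $\varphi$ is admissible.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} or {\rm(iii)} implies {\rm(i)}]
Under either assumption, the quasi-norms defined by any two admissible
functions are equivalent, and they are finite on $\psi z$ for every admissible
$\psi$ and every $z\in\C^m$. For (iii) this is immediate. For (ii) it follows
from \eqref{indep} and from applying $T_\psi$ to a sequence supported on $Q_0$.
We use only these two facts.

\emph{Step 1: translations are bounded on band-limited functions.}
Let $\varphi$ and $K$ be as in Lemma \ref{flat}, and let $K$ have center
$\xi_0$ and radius $2r$. Put $K_0:=\{|\xi|\le r\}$, and let $X$ be the
Fr\'echet space of smooth functions supported in $K$. If $\tau\in X$ and
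$\|\tau\|_{L^\infty}<1$, then $\phi:=\varphi+\tau^\vee$ is admissible. For
$f\in\cS^m$ with $\supp\widehat f\subset(A^*)^j(\xi_0+K_0)$, we have
\begin{equation}\label{single}
\|f\|_{\BB(W,\varphi)}=b^{j\alpha}\|f\|_W,\qquad
\|f\|_{\BB(W,\phi)}=b^{j\alpha}\|f+(\tau^\vee)_j*f\|_W.
\end{equation}
For $\tau\in X$, let $\Phi(\tau)$ be the supremum of $\|(\tau^\vee)_j*f\|_W$
over all $j$ and all such $f$ with $\|f\|_W\le1$. It is finite by
\eqref{single} and homogeneity, and lower semicontinuous by Fatou's lemma.
Lemma \ref{baire} gives $\Phi(\tau)\lesssim\|\tau\|_{C^\nu}$ for some
$\nu\in\N$.

Take $\tau(\xi):=e^{iy\cdot\xi}\tau_0(\xi)$, where $\tau_0\in X$ equals $1$ on
$\xi_0+K_0$. Then $(\tau^\vee)_j*f=f(\cdot+A^{-j}y)$. Since multiplication by a
character does not change $\|\cdot\|_W$, we conclude that
\begin{equation}\label{trans}
\|f(\cdot+A^{-j}y)\|_W\lesssim(1+|y|)^\nu\|f\|_W
\end{equation}
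for all $j\in\Z$, $y\in\R^n$, and $f\in\cS^m$ with
$\supp\widehat f\subset(A^*)^jK_0$.

\emph{Step 2: the weight has polynomial growth.}
Fix $g\in\cS$ with $\supp\widehat g\subset K_0$ and $|g|\ge1$ on $\Delta$. The
Fourier transform of $e^{i\xi_0\cdot x}g(x)$ lies in $X$, so this function is a
linear combination of two admissible functions. By \eqref{single},
$\|gz\|_W<\infty$ for all $z\in\C^m$. Then \eqref{trans} with $j=0$ gives
$\int_{\Delta-y}\|V\|^p\lesssim(1+|y|)^{\nu p}$. Therefore
\begin{equation}\label{temp}
\int_{\R^n}\|V\|^p\omega<\infty,\qquad
\text{where }\omega(x):=(1+|x|)^{-\nu p-n-1}.
\end{equation}

\emph{Step 3: localization.}
Fix $c\in\R^n$, $j\in\Z$, and an affine map $P$. The constants in this step do
not depend on them. Put $\widetilde V:=V(c+A^{-j}\cdot)$ and
\[
I:=\int_{\R^n}\omega(x)\int_\Delta|\widetilde V(x)P(u)|^p\,du\,dx.
\]
This is finite by \eqref{temp}. The Fourier transform of $gP$ is supported in
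$K_0$, so \eqref{trans} and a change of variables give
\[
\int_{\R^n}|\widetilde V(x)(gP)(x+y)|^p\,dx
\lesssim(1+|y|)^{\nu p}\int_{\R^n}|g|^p|\widetilde VP|^p.
\]
Multiply by $\omega(y)$ and integrate in $y$. On the left keep only the points
with $u:=x+y\in\Delta$, where $\omega(y)\sim\omega(x)$ and $|g(u)|\ge1$. This
shows that $I\lesssim\int|g|^p|\widetilde VP|^p$.

Every affine map $G:\R^n\to\C^m$ satisfies
\begin{equation}\label{affnorm}
|G(y)|^p\lesssim(1+|y|)^p\int_\Delta|G|^p\qquad(y\in\R^n).
\end{equation}
We apply this to $G=\widetilde V(x)P(\cdot)$ at $y=x$, for $x\notin B_k$. With
a constant independent of $k\in\N$, we get
\[
I\lesssim\int_{B_k}|\widetilde VP|^p
+I\sup_{x\notin B_k}\frac{|g(x)|^p(1+|x|)^p}{\omega(x)}.
\]
The supremum tends to $0$ as $k\to\infty$. Fix $k$ so large that the last term
can be absorbed. Using \eqref{affnorm} at $y=0$, we arrive at
\[
\int_{B_{k+1}}|\widetilde V(x)P(0)|^p\,dx\lesssim I
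\lesssim\int_{B_k}|\widetilde V(x)P(x)|^p\,dx.
\]
After a change of variables this is \eqref{aff} for the ball $c+B_{k-j}$. Since
$c$, $j$, and $P$ are arbitrary, $W\in\Da$. Theorem \ref{main} is proved.
\end{proof}

\section{The Exact Almost Diagonal Condition}\label{s5}

Only $W\in\Dp$ is needed in this section. As in \cite{BHYY2,BFXYY}, given
$D,E,F\in\R$, a complex matrix $T=\{t_{Q,R}\}_{Q,R\in\cD}$ is called
\emph{$(D,E,F)$-almost diagonal} if
\begin{equation}\label{addef}
|t_{Q,R}|\le C\left[1+b^{i\wedge j}\rho(x_Q-x_R)\right]^{-D}
b^{-(j-i)_+E-(i-j)_+F}\qquad(Q\in\cD_j,\ R\in\cD_i).
\end{equation}
We denote the least such $C$ by $[T]$. The matrix acts by
$(Ts)_Q:=\sum_Rt_{Q,R}s_R$, and its boundedness is understood to include the
absolute convergence of these series.

\begin{definition}
Let $W\in\Dp$. For $Q,R\in\cD$ and $l\in\Z_+$, put
\[
\kappa(Q,R):=\max_{z\ne0}\frac{N_Q(z)}{N_R(z)},\qquad
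\Gamma_l:=\sup_{j\in\Z}\sup_{Q\in\cD_j}
\left\|\{\kappa(Q,R)\}_{R\in\cD_{j+l},\,x_R\in Q}\right\|_{\ell^{p'}}.
\]
The \emph{summation index} of $W$ is
\[
J_p(W):=\lim_{l\to\infty}\frac{\log_b\Gamma_l}l.
\]
\end{definition}

The limit exists by Lemma \ref{index} below. In terms of reducing operators,
$\kappa(Q,R)\sim(|Q|/|R|)^{1/p}\|A_QA_R^{-1}\|$.

\begin{theorem}\label{ad}
Let $\alpha\in\R$, $p\in(0,\infty)$, $q\in(0,\infty]$, $W\in\Dp$, and
$D,E,F\in\R$. All $(D,E,F)$-almost diagonal matrices are bounded on $\bb(W)$
if and only if
\[
D>J_p(W),\qquad E>\frac12+\alpha,\qquad F>J_p(W)-\frac12-\alpha.
\]
\end{theorem}

We study the index in Subsection \ref{s51}, prove the two directions in
Subsections \ref{s52} and \ref{s53}, and compare with \cite{BFXYY} in
Subsection \ref{s54}.

The map $s_Q\mapsto|Q|^{-\alpha-1/2}s_Q$ is an isometry of $\bb(W)$ onto
$\dot b^{-1/2}_{p,q}(W)$. Conjugation by it replaces $(D,E,F)$ with
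$(D,E-\alpha-\frac12,F+\alpha+\frac12)$. So in the proof we take
$\alpha=-\frac12$ and write $J:=J_p(W)$. The conditions become $D>J$, $E>0$,
and $F>J$. The quasi-norm becomes $\|u\|=\|\{\|u\|_j\}_{j\in\Z}\|_{\ell^q}$,
where
\[
\|u\|_j:=\Big[\sum_{Q\in\cD_j}N_Q(u_Q)^p\Big]^{\frac1p}.
\]

\subsection{The Summation Index}\label{s51}

Although the cubes need not be nested, they can be arranged in a tree. For
$R\in\cD_i$, let $R^{(1)}$ be the cube of $\cD_{i-1}$ containing $x_R$. Put
$R^{(0)}:=R$ and $R^{(l+1)}:=(R^{(l)})^{(1)}$. A telescoping sum gives
\begin{equation}\label{tree}
|A^j(x_R-x_Q)|\le r_0:=\sqrt n\sum_{k=0}^\infty\|A^{-k}\|
\qquad\text{if }Q=R^{(l)}\in\cD_j.
\end{equation}
Define $(\Sigma u)_Q:=\sum_{R^{(1)}=Q}u_R$. Let $\sigma_l$ be the least
constant such that $\|\Sigma^lu\|_{j-l}\le\sigma_l\|u\|_j$ for all $j$ and $u$.
For $Q\in\cD_j$, let
\[
\mathcal R_l^r(Q):=\{R\in\cD_{j+l}:\ |A^j(x_R-x_Q)|\le r\}.
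\]
Fix $l_0$ such that $\sqrt n\|A^{-l}\|<\frac13$ for $l\ge l_0$. Then, for
$l\ge l_0$ and $Q\in\cD_j$,
\begin{equation}\label{cover}
x_Q+A^{-j}\left[\tfrac13,\tfrac23\right]^n
\subset\bigcup\{R\in\cD_{j+l}:\ x_R\in Q\}.
\end{equation}
We also note that, for any finite family $\mathcal R$ of cubes, the triangle
inequality in $L^p$ (the $p$-triangle inequality if $p<1$) and H\"older's
inequality give
\begin{equation}\label{holder}
\Big\|\sum_{R\in\mathcal R}|Vu_R|\Big\|_{L^p(Q)}
\le\left\|\{N_Q(u_R)\}\right\|_{\ell^{1\wedge p}(\mathcal R)}
\le\|\kappa(Q,\cdot)\|_{\ell^{p'}(\mathcal R)}
\left\|\{N_R(u_R)\}\right\|_{\ell^p(\mathcal R)}.
\end{equation}

\begin{lemma}\label{index}
Let $W\in\Dp$.
\begin{enumerate}[\rm(i)]
\item For each fixed $r\ge r_0$, uniformly in $l\in\Z_+$,
\[
\Gamma_l\sim\sup_{Q\in\cD}\|\kappa(Q,\cdot)\|_{\ell^{p'}(\mathcal R_l^r(Q))}
\sim\sigma_l.
\]
\item The limit $J$ exists, $\frac1{1\wedge p}\le J<\infty$, and
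$\sigma_l\ge b^{lJ}$ for all $l\in\Z_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider two maps from $\cD_{j+l}$ to $\cD_j$. The first sends $R$ to the cube
containing $x_R$, and the second sends $R$ to $R^{(l)}$. For either map, the
fiber over $Q$ lies in $\mathcal R_l^r(Q)$. Conversely, $\mathcal R_l^r(Q)$ is
covered by the fibers over the cubes $Q'\in\cD_j$ with
$|A^j(x_{Q'}-x_Q)|\le r+r_0$. There are boundedly many such $Q'$, and
$N_{Q'}\sim N_Q$ by Lemma \ref{doub}. This proves the first equivalence. It
also shows that
\[
\Gamma_l\sim\sup_{Q\in\cD}\gamma_l(Q),\qquad\text{where }
\gamma_l(Q):=\left\|\{\kappa(Q,R)\}_{R^{(l)}=Q}\right\|_{\ell^{p'}}.
\]
Since the fibers are disjoint, \eqref{holder} gives
$\sigma_l\le\sup_Q\gamma_l(Q)$.

For the reverse bound, fix $Q$ with a nonempty fiber. Choose $u$ supported on
$\{R:R^{(l)}=Q\}$ such that $\sum_RN_R(u_R)^p=1$ and
$\sum_RN_Q(u_R)=\gamma_l(Q)$. For this, take each $u_R$ in a direction where
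$\kappa(Q,R)$ is attained, and use the equality case of H\"older's inequality;
if $p\le1$, use a single $R$. For some coordinate $e\in\{1,\dots,m\}$ we have
$\sum_R|(M_Qu_R)_e|\gtrsim\gamma_l(Q)$. After multiplying the $u_R$ by
unimodular scalars, all the numbers $(M_Qu_R)_e$ are nonnegative. Then
$\sigma_l\ge N_Q(\sum_Ru_R)\gtrsim\gamma_l(Q)$, which proves (i).

By Lemma \ref{doub}(i), $\Gamma_1<\infty$. Clearly
$\sigma_{k+l}\le\sigma_k\sigma_l$. By Fekete's lemma and (i), $J$ exists and
equals $\inf_{l\ge1}l^{-1}\log_b\sigma_l<\infty$. For $l\ge l_0$, by
\eqref{cover}, there are $\gtrsim b^l$ cubes $R\in\cD_l$ with $x_R\in Q_0$, and
they lie in a fixed bounded set. Apply the second inequality of \eqref{holder}
to these cubes, with $Q=Q_0$ and all $u_R$ equal to a fixed $z\ne0$. It gives
$b^{l/(1\wedge p)}\lesssim\Gamma_l$, and (ii) follows.
\end{proof}

\subsection{Sufficiency}\label{s52}

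The splitting by scale and distance used below is that of
\cite[Lemma 4.8]{BHYY} and \cite[Lemma 5.6]{BFXYY}. The difference is that we
estimate each piece by $\Gamma_l$.

\begin{proof}[Proof of the sufficiency in Theorem \ref{ad}]
Choose $J'$ with $J<J'<D\wedge F$, so that $\Gamma_l\lesssim b^{lJ'}$. By the
definition of $\rho$,
\[
\left[1+b^{i\wedge j}\rho(y)\right]^{-D}
\lesssim\sum_{l=0}^\infty b^{-lD}\mathbf1_{B_{l-(i\wedge j)}}(y).
\]
Let $h:=(i\wedge j)-l$. Suppose that $x\in Q\cap S$ with $Q\in\cD_j$ and
$S\in\cD_h$, and that $R\in\cD_i$ satisfies $x_Q-x_R\in B_{-h}$. The vectors
$A^h(x_R-x_Q)$, $A^h(x_Q-x)$, and $A^h(x-x_S)$ are all bounded. Hence
$R\in\mathcal R_{i-h}^r(S)$ for some $r\ge r_0$ depending only on $A$ and
$\Delta$. Put
\[
G_{i,h}(x):=\sum_{S\in\cD_h}\mathbf1_S(x)
\sum_{R\in\mathcal R_{i-h}^r(S)}|V(x)u_R|.
\]
For $x\in Q\in\cD_j$, we have shown that
\begin{equation}\label{point}
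\sum_{R\in\cD}|t_{Q,R}|\,|V(x)u_R|\lesssim\sum_{i\in\Z}\sum_{l=0}^\infty
b^{-(j-i)_+E-(i-j)_+F-lD}\,G_{i,(i\wedge j)-l}(x).
\end{equation}
Each $R$ belongs to boundedly many of the families $\mathcal R_{i-h}^r(S)$. So
\eqref{holder} and Lemma \ref{index}(i) give
\[
\|G_{i,h}\|_{L^p}\lesssim\Gamma_{i-h}\|u\|_i
\lesssim b^{[(i-j)_++l]J'}\|u\|_i.
\]
We can sum over $l$ because $D>J'$. The $L^p$ quasi-norm of the right-hand side
of \eqref{point} is then at most a constant times
\[
\bigg\{\sum_{i\in\Z}\left[b^{-(j-i)_+E-(i-j)_+(F-J')}\|u\|_i
\right]^{1\wedge p}\bigg\}^{\frac1{1\wedge p}}.
\]
Since $E>0$ and $F>J'$, the kernel decays geometrically in $|i-j|$, and the
$\ell^q$ quasi-norm in $j$ of this expression is $\lesssim\|u\|$. In
particular, if $\|u\|<\infty$, the left-hand side of \eqref{point} is finite at
some $x\in Q$ where $V(x)$ is invertible. Hence $(Tu)_Q$ converges absolutely,
and $\|Tu\|\lesssim\|u\|$.
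\end{proof}

\subsection{Necessity}\label{s53}

\begin{proof}[Proof of the necessity in Theorem \ref{ad}]
The matrices satisfying \eqref{addef} form a Banach space under $[\,\cdot\,]$.
The operator quasi-norm on finitely supported sequences is finite on this space
by hypothesis, and it is lower semicontinuous by Fatou's lemma. Lemma
\ref{baire} gives
\begin{equation}\label{unif}
\|Tu\|\lesssim[T]\,\|u\|\quad\text{for all finitely supported }u.
\end{equation}
By \eqref{tree}, the bracket in \eqref{addef} is comparable to $1$ if
$Q=R^{(l)}$ or $R=Q^{(l)}$ for some $l$. Below, $L\in\N$ is large and the
constants do not depend on it.

\emph{Step 1: $E>0$.} Suppose that $E\le0$. Then
$(Tu)_Q:=\sum_{l\ge0}u_{Q^{(l)}}$ satisfies $[T]<\infty$. By \eqref{tree},
there is a finite family $\mathcal G\subset\cD_0$ that contains $Q^{(j)}$
whenever $j\ge0$ and $Q\in\cD_j$ meets $Q_0$. Fix $z\ne0$. Put $u_Q:=z$ if
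$Q\in\cD_j$, $0\le j\le L$, and $Q^{(j)}\in\mathcal G$, and put $u_Q:=0$
otherwise. At each of these levels the selected cubes cover $Q_0$ and lie in a
fixed bounded set. Thus $\|u\|_j\sim1$ and $\|Tu\|_j=(j+1)\|u\|_j$ for
$0\le j\le L$. It follows that $\|Tu\|\gtrsim L\|u\|$, contrary to
\eqref{unif}.

\emph{Step 2: $D\wedge F\ge J$.} Since $[\Sigma^l]\lesssim b^{lF}$,
\eqref{unif} gives $\sigma_l\lesssim b^{lF}$. Next, for $Q\in\cD_j$, define
\[
(\Theta_lu)_Q:=(\Sigma^lu)_S,\quad\text{where $S\in\cD_{j-l}$ contains $x_Q$}.
\]
The entries of $\Theta_l$ are $0$ or $1$. By \eqref{tree}, a nonzero entry
connects two cubes $Q,R$ of the same level $j$ with
\begin{equation}\label{range}
1+b^j\rho(x_Q-x_R)\lesssim b^l.
\end{equation}
Hence $[\Theta_l]\lesssim b^{lD_+}$. On the other hand, \eqref{cover} and Lemma
\ref{doub}(i) give
\begin{equation}\label{theta}
\|\Theta_lu\|_j\gtrsim\|\Sigma^lu\|_{j-l}\qquad(l\ge l_0).
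\end{equation}
So $\sigma_l\lesssim b^{lD_+}$. By Lemma \ref{index}(ii), $F\ge J$ and
$D\ge J$. If either of these is an equality, then
\begin{equation}\label{exact}
\sigma_l\sim b^{lJ}\qquad(l\in\Z_+).
\end{equation}

\emph{Step 3: a sequence that is extremal at all intermediate levels.}
Assume \eqref{exact}. Choose $j$ and a finitely supported $u$, supported in
$\cD_j$, with $\|u\|_j=1$ and $\|\Sigma^Lu\|_{j-L}\ge\frac12b^{LJ}$. For
$0\le l\le L$,
\[
\tfrac12b^{LJ}\le\sigma_{L-l}\|\Sigma^lu\|_{j-l}\le\sigma_{L-l}\sigma_l.
\]
By \eqref{exact}, this implies
\begin{equation}\label{extremal}
\|b^{-lJ}\Sigma^lu\|_{j-l}\sim1\qquad(0\le l\le L).
\end{equation}

\emph{Step 4: $F\ne J$.} Suppose that $F=J$. Then
$T:=\sum_{l\ge0}b^{-lJ}\Sigma^l$ satisfies $[T]<\infty$. With $u$ from Step 3,
let $v:=\sum_{l=0}^Lb^{-lJ}\Sigma^lu$. For $0\le l\le L$ we have
$\|v\|_{j-l}\sim1$ and $\|Tv\|_{j-l}=(l+1)\|v\|_{j-l}$. Hence
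$\|Tv\|\gtrsim L\|v\|$, contrary to \eqref{unif}.

\emph{Step 5: $D\ne J$.} Suppose that $D=J$. For independent random signs
$\epsilon_l$, put $T_\epsilon:=\sum_{l=l_0}^L\epsilon_lb^{-lJ}\Theta_l$. By
\eqref{range} and the summation of a geometric series, $[T_\epsilon]\lesssim1$.
With $u$ from Step 3, let
\[
h_l(x):=b^{-lJ}\sum_{Q\in\cD_j}\mathbf1_Q(x)|V(x)(\Theta_lu)_Q|.
\]
By \eqref{theta} and \eqref{extremal}, $\|h_l\|_{L^p}\gtrsim1$ for
$l_0\le l\le L$. From \eqref{unif} and Khintchine's inequality in $\C^m$, we get
\[
1\gtrsim\left(\mathbb E\|T_\epsilon u\|_j^p\right)^{\frac1p}
\sim\bigg\|\Big(\sum_{l=l_0}^Lh_l^2\Big)^{\frac12}\bigg\|_{L^p}
\ge\Big(\sum_{l=l_0}^L\|h_l\|_{L^p}^{p\vee2}\Big)^{\frac1{p\vee2}}
\gtrsim(L-l_0)^{\frac1{p\vee2}}.
\]
The third relation is the embedding $\ell^2\subset\ell^p$ if $p\ge2$, and the
reverse Minkowski inequality in $L^{p/2}$ if $p<2$. Letting $L\to\infty$ gives
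a contradiction. Theorem \ref{ad} is proved.
\end{proof}

\subsection{Comparison with the Known Condition}\label{s54}

For $W\in\mathcal A_{p,\infty}$, \cite[Theorem 5.2]{BFXYY} states that the
conditions of Theorem \ref{ad} are sufficient when $J_p(W)$ is replaced by
\[
J_*(W):=\frac1{1\wedge p}+\min\left\{\frac{d^{\rm upper}_{p,\infty}(W)}p,
\left(\frac1{v_{W,p}}-\frac1{1\wedge p}\right)_+\right\}.
\]
Here $d^{\rm upper}_{p,\infty}(W)$ is the upper dimension and $v_{W,p}$ is the
critical rescaling index of that paper. We need their values only for $W=wI_m$
with $w\in A_\infty$; see \cite[Subsections 3.3 and 5.2]{BFXYY}. In that case
the upper dimension is the infimum of those $d\ge0$ for which \eqref{dim} holds
for concentric balls, and $v_{W,p}=p/\inf\{r\ge1:w\in A_r\}$. It is shown in
\cite[Subsection 5.3]{BFXYY} that $J_*(W)$ is at most each of the earlier
thresholds discussed there, so we compare only with $J_*(W)$.

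\begin{proposition}\label{compare}
\begin{enumerate}[\rm(i)]
\item If $W\in\mathcal A_{p,\infty}$, then $J_p(W)\le J_*(W)$.
\item Let $n\ge2$, $A=2I_n$, $p>1$, $a>p-1$, and $W(x):=|x_1|^aI_m$. Then
\[
J_p(W)=1+\frac{a+1-p}{np}
<1+\min\left\{\frac a{np},\frac{a+1-p}p\right\}=J_*(W).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\mathcal A_{p,\infty}\subset\Dp$, part (i) follows from
\cite[Theorem 5.2]{BFXYY} and the necessity in Theorem \ref{ad}.

In (ii), the average of $|x_1|^a$ over a Euclidean ball with center $c$ and
radius $t$ is comparable to $(|c_1|+t)^a$, and $|x_1|^a\in A_r$ exactly when
$r>1+a$. Hence $d^{\rm upper}_{p,\infty}(W)=a/n$ and $v_{W,p}=p/(1+a)$, which
gives the value of $J_*(W)$. For the $2^{ln}$ cubes $Q_{j+l,h}\subset Q_{j,k}$
we have
\[
\kappa(Q_{j,k},Q_{j+l,h})^p\sim2^{l(n+a)}
\left(\frac{1+|k_1|}{1+|h_1|}\right)^a.
\]
If $k_1\notin\{-1,0\}$, this is comparable to $2^{ln}$, and so is the
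$\ell^{p'}$ norm of $\kappa$ over $h$. If $k_1\in\{-1,0\}$, the sum over $h_1$
converges because $ap'/p>1$, and the $\ell^{p'}$ norm is comparable to
\[
2^{l\left(\frac{n+a}p+\frac{n-1}{p'}\right)}=2^{l\left(n+\frac{a+1-p}p\right)}.
\]
As $b=2^n$, the formula for $J_p(W)$ follows. The inequality is strict because
$p>1$ and $n\ge2$.
\end{proof}

For example, for the weight $|x_1|^2$ on $\R^2$ and $p=2$, the exact threshold
is $\frac54$, whereas $J_*(W)=\frac32$.

\end{document}
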